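\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\def\bbC{\mathbb C}
\def\bbR{\mathbb R}
\def\calC{\mathcal C}
\def\calD{\mathcal D}
\def\calE{\mathcal E}
\def\gothg{\mathfrak g}
\def\gothp{\mathfrak p}
\def\gothP{\mathfrak P}
\def\gothw{\mathfrak w}
\def\rme{\mathrm e}
\def\rmi{\mathrm i}
\def\dbar{\bar\partial}
\def\wt{\widetilde}
\def\tp{{}^{t\!}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\title{\bf Completeness of non-abelian loop Toda solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct multi-soliton solutions of loop Toda equations for any
complex semisimple group and any twist. We prove that every smooth
solution is, after a symmetry transformation, a limit of multi-solitons
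if and only if the commuting elements $c_\pm$ which define the equation
are semisimple. For arbitrary commuting $c_\pm$ we describe the closure
of the set of all rational dressing solutions by finitely many
differential equations.
\end{abstract}

\section{Introduction}

Much of the interest in Toda systems associated with loop groups
\cite{LezSav92,MikOlsPer81} is due to their solitons. As in
\cite{NirRaz08c}, we speak of an $r$-soliton solution when the
independent variables enter only through $r$ linear combinations. The
known solutions of this kind are explicit, but each family has finitely
many parameters, whereas the general solution contains arbitrary
functions. It is natural to ask which solutions the solitons can
approximate.

Solitons have been obtained by rational dressing \cite{ZakSha79,Mik81},
by Hirota's method \cite{Hol92}, and by means of vertex operators
\cite{OliTurUnd93,FerMirGui97}. For non-abelian systems there are also
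quasi-determinant formulas \cite{EtiGelRet97} and dressing constructions
for the symmetric space sine-Gordon theories \cite{HolMir10}.

Nirov and Razumov \cite{NirRaz08c} applied rational dressing to the
non-abelian untwisted systems associated with general linear groups.
They used simple poles with residues of rank one, and treated residues
of higher rank in \cite{NirRaz08d}. They left open the twisted
non-abelian systems and the orthogonal and symplectic groups. There the
poles of the dressing mapping and of its inverse may be forced to
coincide, see \cite{NirRaz08b}.

In this paper we first give one formula for all groups and all twists
(Theorem~\ref{t:1}). Our main results concern the closure of the set of
these solutions in the $C^\infty$ topology on a rectangle. It contains
every solution that any rational dressing of the vacuum can produce, and
it is defined by finitely many differential equations
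(Theorem~\ref{t:2}). Every solution is, after a symmetry transformation,
a limit of multi-solitons exactly when $c_-$ and $c_+$ are semisimple
(Theorem~\ref{t:3}). For blocks of equal size the solitons of
\cite{NirRaz08c} already suffice. For unitary reductions, such as the
real sine-Gordon equation, the approximating solutions can be taken
unitary and regular on the whole plane.

We know of no earlier completeness theorem of this kind for loop Toda
systems, but there are related results. Marchenko \cite{Mar91} studied
limits of reflectionless Schr\"odinger potentials. Burstall and Pedit
\cite{BurPed95} proved that harmonic maps of semisimple finite type lie
in dressing orbits of vacua. Quaschner and Steneker \cite{QuaSte26}
recently matched finite jets of initial data by finite-gap solutions for
a class of equations containing KdV. We also borrow several tools: the
$\dbar$-dressing of \cite{ZakMan85}, dressing factors with nilpotent
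residues (see \cite{Goe13}), formal gauge reduction \cite{DriSok85}, and
integration of the linear problem from both ends of an interval
\cite{BeaCoi84}. The equivalence between a soliton and a uniform density
on a disc is the soliton shielding found by Bertola, Grava and Orsatti
\cite{BerGraOrs21,BerGraOrs24} for the nonlinear Schr\"odinger equation.

\section{Formulation of loop Toda equations} \label{s:2}

Let $G \subset \mathrm{SL}_n(\bbC)$ be a connected complex semisimple
Lie group with Lie algebra $\gothg$. Let $a$ be an inner or outer
automorphism of $G$ with $a^M = \mathrm{id}$, and let $A$ be its
differential. Put
\[
\epsilon = \rme^{2\pi\rmi/M}, \qquad
\gothg_k = \{X \in \gothg \mid AX = \epsilon^k X\}, \qquad
k \in \mathbb Z,
\]
and let $G_0$ be the connected subgroup with Lie algebra $\gothg_0$. Fix
constant elements $c_\pm \in \gothg_{\pm1}$ with $[c_-,c_+] = 0$. The
loop Toda equation for a $G_0$-valued function $\gamma$ of
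$z = (z^-,z^+) \in \bbR^2$ is
\begin{equation}
\partial_+(\gamma^{-1}\partial_-\gamma) = [c_-,\gamma^{-1}c_+\gamma].
\label{e:toda}
\end{equation}
Unless stated otherwise, a solution is a smooth solution on a fixed
closed rectangle $\Pi = J_- \times J_+$. A limit always means a uniform
limit on $\Pi$ together with all derivatives.

The \emph{symmetry transformations} of (\ref{e:toda}) are
\begin{equation}
\gamma \to \eta_+^{-1}\gamma\,\eta_-,
\label{e:sym}
\end{equation}
where $\eta_\pm$ is a smooth $G_0$-valued function of $z^\pm$ commuting
with $c_\pm$. For a reductive group, such as $\mathrm{GL}_n(\bbC)$, the
central part of $\gamma$ obeys the wave equation and is removed by
(\ref{e:sym}). Thus nothing is lost by taking $G$ semisimple. Equations
with $c_\pm \in \gothg_{\pm L}$ are covered by passing to the reductive
subalgebra $\sum_k \gothg_{kL}$.

Equation (\ref{e:toda}) says that the connection with components
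\begin{equation}
\omega_- = \gamma^{-1}\partial_-\gamma + \lambda^{-1}c_-, \qquad
\omega_+ = \lambda\,\gamma^{-1}c_+\gamma
\label{e:omega}
\end{equation}
is flat for all $\lambda \in \bbC^\times$. We call a function $f$ of
$\lambda$ with values in $G$ \emph{equivariant} if
$f(\epsilon\lambda) = a(f(\lambda))$. For values in $\gothg$ we replace
$a$ by $A$. The connection is generated by an equivariant mapping
$\varphi$, holomorphic in $\lambda \in \bbC^\times$, with
$\varphi^{-1}\partial_\pm\varphi = \omega_\pm$. For the vacuum
$\gamma = I$ we take
\[
\varphi_0 = \exp(\lambda^{-1}z^-c_- + \lambda z^+c_+).
\]

The \emph{reflection}
\begin{equation}
(z^-,z^+,c_-,c_+,a,\lambda,\gamma,\varphi) \to
(z^+,z^-,c_+,c_-,a^{-1},\lambda^{-1},\gamma^{-1},\varphi\gamma^{-1})
\label{e:refl}
\end{equation}
preserves the form of all these relations. It turns each statement about
$\lambda = 0$ into one about $\lambda = \infty$.

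We call a solution $\gamma$ \emph{dressed} if there is a smooth
equivariant $G$-valued mapping $\psi(z,\lambda)$, defined and
holomorphic for $\lambda$ near $0$ and $\infty$, such that
\begin{equation}
\psi^{-1}\partial_\pm\psi + \lambda^{\pm1}\psi^{-1}c_\pm\psi
= \omega_\pm, \qquad \psi(z,0) = I, \qquad \psi(z,\infty) = \gamma.
\label{e:dressed}
\end{equation}
This class contains all solutions given by rational dressing of the
vacuum, whatever the orders and ranks of the poles.

\section{Rational dressing} \label{s:3}

\subsection{The $\dbar$-problem} \label{s:3.1}

Write $\dbar = \partial/\partial\bar\lambda$. By a \emph{density} we mean
a bounded measurable $\gothg$-valued function $\rho(\lambda)$ with
compact support in $\bbC^\times$ and with
$\rho(\epsilon\lambda) = \epsilon A\rho(\lambda)$. Put
$\rho_z = \varphi_0^{-1}\rho\,\varphi_0$. We look for a continuous matrix
function $\psi$ on the Riemann sphere such that
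\begin{equation}
\dbar\psi = \rho_z\psi, \qquad \psi(0) = I.
\label{e:dbar}
\end{equation}
Equivalently, $\psi = I + \calC(\rho_z\psi)$, where
\[
(\calC f)(\lambda) = \frac1\pi\int
\Bigl(\frac1{\lambda-\zeta} + \frac1\zeta\Bigr) f(\zeta)\,d^2\zeta .
\]
We use the standard properties of this operator \cite{Vek62}. On
functions with a fixed compact support in $\bbC^\times$ it is bounded
from $L^\infty$ to every H\"older space of exponent less than $1$ on the
sphere. The first derivatives of $\calC f$ are locally in $L^p$ for all
$p < \infty$. If $f$ vanishes for $|\zeta| > \ell$, then
\begin{equation}
\sup|\calC f| \le 4\ell\sup|f|.
\label{e:cauchy}
\end{equation}

We say that $\rho$ is \emph{regular} at $z$ if (\ref{e:dbar}) has a
solution. Suppose it is. Since $\rho$ is traceless,
$\dbar\det\psi = 0$, and so $\det\psi = 1$. If $\wt\psi$ solves the
homogeneous problem, with $\wt\psi(0) = 0$, then $\psi^{-1}\wt\psi$ is
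holomorphic on the sphere and therefore vanishes. By the Fredholm
alternative the integral equation is uniquely solvable. Hence regularity
is an open condition and $\psi$ is smooth in $z$.

By Chevalley's theorem, $G$ is the stabilizer of a line in a rational
representation of $\mathrm{GL}_n(\bbC)$. Having no nontrivial characters,
it is the stabilizer of a vector $e$. As $\rho_z \cdot e = 0$, the
function $\psi^{-1}\cdot e$ is holomorphic on the sphere and equals $e$.
Thus $\psi$ takes values in $G$. It is equivariant by uniqueness. Its
lift to the simply connected cover of $G$, normalized at $\lambda = 0$,
is equivariant too. In a simply connected semisimple group the fixed
points of an automorphism of finite order form a connected subgroup
\cite{Ste68}. Therefore
\[
\gamma_\rho = \psi(z,\infty) \in G_0.
\]

The product $\varphi = \varphi_0\psi$ satisfies
$\dbar\varphi = \rho\varphi$ with $\rho$ independent of $z$. Hence the
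functions
\[
\varphi^{-1}\partial_\pm\varphi
= \psi^{-1}\partial_\pm\psi + \lambda^{\pm1}\psi^{-1}c_\pm\psi
\]
are holomorphic in $\bbC^\times$. Their behaviour at $0$ and $\infty$
and Liouville's theorem give (\ref{e:omega}) with
$\gamma = \gamma_\rho$. So $\gamma_\rho$ is a dressed solution wherever
$\rho$ is regular.

Different densities can give the same solution. Let
$D \subset \bbC^\times$ be a closed disc disjoint from its rotations by
nontrivial powers of $\epsilon$. Suppose that $\rho = \dbar g\,g^{-1}$
on $D$ for a smooth $g \colon D \to G$, so that $g^{-1}\varphi_0\psi$ is
holomorphic in $D$. If $\wt g \colon D \to G$ is smooth and equals $g$ on
$\partial D$, the substitution
\begin{equation}
\psi \to \varphi_0^{-1}\,\wt g\,g^{-1}\varphi_0\psi \quad \text{in } D
\label{e:replace}
\end{equation}
preserves continuity. Hence we may replace $\rho$ by
$\dbar\wt g\,\wt g^{-1}$ in $D$, and correspondingly in the rotated
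discs, without changing either regularity or $\gamma_\rho$.

\subsection{Deriving soliton solutions} \label{s:3.2}

Choose nonzero numbers $\mu_1,\ldots,\mu_r$ with distinct $M$th powers,
and nilpotent elements $E_1,\ldots,E_r \in \gothg$. Take $d \ge 2$ such
that all $E_i^d = 0$. Let $\nu$ run over the $rM$ points
$\epsilon^k\mu_i$, and put
\[
E_\nu = A^kE_i, \qquad s_\nu = \frac{\lambda}{\lambda-\nu}
\qquad \text{for } \nu = \epsilon^k\mu_i .
\]
Surround these points by disjoint closed discs
$D_\nu \subset \bbC^\times$ with centres $\nu$ and radii $\ell_\nu$
depending only on $i$. Consider the density
\begin{equation}
\rho = \sum_\nu \nu\,\ell_\nu^{-2}\,1_{D_\nu}E_\nu .
\label{e:discs}
\end{equation}
On $D_\nu$ it equals $\dbar g\,g^{-1}$ for
$g = \exp\bigl((1+\nu\ell_\nu^{-2}(\bar\lambda-\bar\nu))E_\nu\bigr)$,
and $g = \exp(s_\nu E_\nu)$ on $\partial D_\nu$. Make the substitution
(\ref{e:replace}) with the meromorphic $\wt g = \exp(s_\nu E_\nu)$. It
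identifies the solutions of (\ref{e:dbar}) with the rational functions
\[
\psi = I + \sum_\nu\sum_{m=1}^{d-1}s_\nu^mP_{\nu m}
\]
for which
\begin{equation}
\exp(-s_\nu E_\nu)\,\varphi_0\psi \quad
\text{is holomorphic at } \nu \text{ for each } \nu .
\label{e:local}
\end{equation}
The same holds for the homogeneous problem, with the term $I$ omitted.

For a matrix function $F$ meromorphic at $\nu$, write
$F = \sum_l F_l s_\nu^{-l}$. Let $F^-$ and $F^+$ be the parts with
$l<0$ and $l \ge 0$. The product $\exp(-s_\nu E_\nu)F$ is holomorphic at
$\nu$ exactly when
\[
F^- = -\exp(s_\nu E_\nu)\bigl(\exp(-s_\nu E_\nu)F^+\bigr)^- .
\]
We compare coefficients using the identity
$\sum_{j=l+1}^{m+l}(-1)^j\binom{m+l}{j} = (-1)^{l+1}\binom{m+l-1}{l}$.
The condition then becomes the vanishing, for all $m \ge 1$, of
\[
\Lambda_{\nu m}(F) = F_{-m} - \sum_{l=0}^{d-1-m}
\frac{(-1)^l}{(m+l)\,(m-1)!\;l!}\,E_\nu^{m+l}F_l .
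\]
For $F = \varphi_0\psi$ the conditions with $m \ge d$ hold automatically.
The others form a square linear system for the $P_{\nu m}$, with the
block matrix
\[
R_{\nu m,\nu'm'} = \Lambda_{\nu m}(s_{\nu'}^{m'}\varphi_0),
\qquad 1 \le m,m' \le d-1.
\]
By section \ref{s:3.1}, the density (\ref{e:discs}) is regular exactly
where $\det R \ne 0$. There
\begin{equation}
\gamma = I - \sum_{\nu,m}\sum_{\nu',m'}
(R^{-1})_{\nu m,\nu'm'}\,\Lambda_{\nu'm'}(\varphi_0).
\label{e:solution}
\end{equation}

Now suppose that each $E_i$ is a common eigenvector,
\begin{equation}
[c_\pm,E_i] = \alpha_i^\pm E_i, \qquad \text{and put} \quad
Z_i = \mu_i^{-1}\alpha_i^-z^- + \mu_i\alpha_i^+z^+ .
\label{e:eigen}
\end{equation}
Then $\varphi_0^{-1}E_\nu\varphi_0$ is a scalar multiple of $E_\nu$. Its
value at $\lambda = \nu = \epsilon^k\mu_i$ is
$X_\nu = \rme^{-Z_i}E_\nu$. Consequently $\exp(-s_\nu E_\nu)\varphi_0$
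differs from $\exp(-s_\nu X_\nu)$ by a left factor that is holomorphic
and invertible at $\nu$. In (\ref{e:local}) and (\ref{e:solution}) we may
therefore replace $\varphi_0$ by $I$ and $E_\nu$ by $X_\nu$. We have
obtained the following result.

\begin{theorem} \label{t:1}
For any $G$, $a$ and commuting $c_\pm$, formula (\ref{e:solution})
defines a dressed $G_0$-valued solution of (\ref{e:toda}) wherever
$\det R \ne 0$. Under the condition (\ref{e:eigen}) it is an $r$-soliton
solution, rational in $\rme^{Z_1},\ldots,\rme^{Z_r}$.
\end{theorem}

From now on \emph{multi-soliton} means a solution (\ref{e:solution})
subject to (\ref{e:eigen}). If $c_\pm$ are semisimple, they lie in one
Cartan subalgebra, and any of its root vectors may serve as the $E_i$.
When all $E_i^2 = 0$, the construction reads
\begin{equation}
\gamma = I + \sum_\nu P_\nu, \qquad
P_\nu = X_\nu\Bigl(I + \sum_{\nu'\ne\nu}
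\frac{\nu}{\nu-\nu'}\,P_{\nu'}\Bigr).
\label{e:simple}
\end{equation}
For the classical algebras in their defining representations this covers
all root vectors except the short ones of $\mathfrak{so}_{2l+1}$, which
need $d = 3$.

\section{Obstructions to dressing} \label{s:4}

\subsection{Formally trivial potentials} \label{s:4.1}

Let $c \in \gothg_{-1}$, and let $u$ be a smooth $\gothg_0$-valued
function of $x$ in an interval. We write
$\omega^\Psi = \Psi^{-1}\omega\Psi + \Psi^{-1}\partial_x\Psi$. Call $u$
\emph{formally trivial} if
\[
\lambda^{-1}c + u = (\lambda^{-1}c)^{\exp y}, \qquad
y = \sum_{k\ge1}\lambda^ky_k(x),
\]
for a formal series with smooth $\gothg_k$-valued coefficients $y_k$.
The series $\exp y$ of this kind form a group. Our aim is to express
formal triviality by finitely many equations.

The operator $\calD = \partial_x + \lambda^{-1}\ad c$ is a derivation.
By the formula for the derivative of the exponential, the equality
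$(\lambda^{-1}c)^{\exp y} = \lambda^{-1}c + q$ is equivalent to
\begin{equation}
\calD y = \beta(\ad y)\,q, \qquad \beta(t) = \frac{t}{1-\rme^{-t}} .
\label{e:beta}
\end{equation}
This holds for formal series and also for small $\gothg$-valued
functions $y$.

For $k \ge 0$ put $\gothp_k = \gothg_k \cap \ker(\ad c)^k$, so that
$\gothp_0 = 0$. Choose subspaces $\gothw_k$ with
\[
\gothg_k = (\gothp_k + [c,\gothg_{k+1}]) \oplus \gothw_k .
\]
Let $\kappa$ be the least integer with
$\ker(\ad c)^\kappa = \ker(\ad c)^{\kappa+1}$. Fitting's decomposition
shows that $\gothw_k = 0$ for $k \ge \kappa$. Choose also linear
mappings $\xi_k \colon \gothg_k \to \gothg_{k+1}$ such that
$X + [c,\xi_kX] \in \gothp_k \oplus \gothw_k$ for all $X \in \gothg_k$.

Start with $\lambda^{-1}c + u$. For $k = 0,1,\ldots$ in turn, apply the
gauge transformation $\exp(\lambda^{k+1}\xi_kX)$, where $X$ is the
current coefficient of $\lambda^k$. This adds $[c,\xi_kX]$ to that
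coefficient and leaves the lower ones unchanged. The result is
\[
\lambda^{-1}c + q, \qquad q = \sum_{k\ge0}\lambda^kq_k, \qquad
q_k \in \gothp_k \oplus \gothw_k,
\]
where each $q_k$ is a polynomial in $u$ and its derivatives. Let $w_k$
be the $\gothw_k$-component of $q_k$. Clearly, $u$ is formally trivial
if and only if (\ref{e:beta}) has a formal solution for this $q$.

For $j \ge 1$ let $\gothP^j$ consist of the series
$X = \sum\lambda^kX_k$, $X_k \in \gothg_k$, with
$(\lambda^{-1}\ad c)^lX = O(\lambda^j)$ for all $l \ge 0$. These spaces
are invariant under $\lambda^{-1}\ad c$, and
$[\gothP^i,\gothP^j] \subset \gothP^{i+j}$ by the Leibniz rule. The
space $\gothP^1$ consists of the series with all $X_k \in \gothp_k$, and
$(\ad c)^\kappa$ vanishes on it.

Suppose that all $w_k$ vanish, that is, $q \in \gothP^1$. Iterate the
mapping
\[
y \mapsto \int_{x_0}^x \rme^{-(x-x')\lambda^{-1}\ad c}\,
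\bigl(\beta(\ad y)q\bigr)(x')\,dx',
\]
starting from $y = 0$. The exponential is here a finite sum which
preserves each $\gothP^j$. The $j$th and $(j+1)$th iterates differ by a
function with values in $\gothP^{j+1}$. Hence each coefficient
stabilizes, and the limit solves (\ref{e:beta}).

Conversely, let $y$ solve (\ref{e:beta}), and put $y_0 = 0$. Assume that
$q_i \in \gothp_i$ for $i<k$ and $y_i \in \gothp_i$ for $i \le k$. This
is true for $k = 0$. The coefficient of $\lambda^k$ in
$\beta(\ad y)q - q$ involves only these $q_i$ and $y_i$, so it lies in
$\gothp_k$. The same is true of $\partial_xy_k$. Then (\ref{e:beta})
gives
\[
q_k - [c,y_{k+1}] \in \gothp_k .
\]
Therefore $w_k = 0$ and $q_k \in \gothp_k$. It follows that
$[c,y_{k+1}] \in \gothp_k$, that is, $y_{k+1} \in \gothp_{k+1}$. This
completes the induction. Thus
\begin{equation}
u \text{ is formally trivial} \iff w_0 = \dots = w_{\kappa-1} = 0 .
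\label{e:criterion}
\end{equation}

For a solution $\gamma$, let $w^-(\gamma)$ be the collection
$(w_0,\ldots,w_{\kappa-1})$ for $c = c_-$, $x = z^-$ and
$u = \gamma^{-1}\partial_-\gamma$. Let $w^+(\gamma)$ be its image under
(\ref{e:refl}), built from $c_+$ and $-\partial_+\gamma\,\gamma^{-1}$.
Expanding (\ref{e:dressed}) at $0$ and $\infty$, we see that
$w^\pm(\gamma) = 0$ for a dressed solution. Since $w^\pm$ are
differential polynomials, they also vanish on every limit of dressed
solutions.

\subsection{The role of semisimplicity} \label{s:4.2}

Let $c_-$ be semisimple. Then $\kappa = 1$, and we may take for
$\gothw_0$ the centralizer of $c_-$ in $\gothg_0$. So $w^-$ is the
component of $\gamma^{-1}\partial_-\gamma$ in this centralizer, and its
vanishing is the constraint familiar from \cite{FerGalHolMir97}. On a
fixed line $z^+ = \mathrm{const}$ solve
$\partial_-\eta_- = -w^-\eta_-$ with $\eta_- = I$ at one point.
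Conjugation by $\eta_-$ preserves both $\gothw_0$ and $[c_-,\gothg_1]$.
Hence $w^-(\gamma\eta_-) = 0$ on this line, while
$\partial_+\gamma\,\gamma^{-1}$ is unchanged. If $c_+$ is semisimple too,
we treat $w^+$ in the same way. Thus, \emph{for semisimple $c_\pm$, a
symmetry transformation makes $w^-$ vanish on a given line
$z^+ = \mathrm{const}$ and $w^+$ on a given line
$z^- = \mathrm{const}$.}

Now let $c_- = c_s + c_n$ be the Jordan decomposition, with
$c_n \ne 0$. By its uniqueness, both terms lie in $\gothg_{-1}$. The
Jacobson--Morozov theorem, applied in the centralizer of $c_s$, gives an
element $h$ with
\[
[h,c_s] = 0, \qquad [h,c_n] = c_n .
\]
Taking its component of degree zero, we may assume that
$h \in \gothg_0$. The element $c_+$ commutes with $c_-$, hence with
$c_s$ and $c_n$. Therefore
\begin{equation}
\gamma = \exp(z^-h)
\label{e:bad}
\end{equation}
solves (\ref{e:toda}) on the whole plane. Indeed, the left-hand side is
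zero, and the right-hand side is conjugate to
$[c_s + \rme^{z^-}c_n,c_+] = 0$.

Suppose that some symmetry transform of (\ref{e:bad}) has $w^- = 0$. By
(\ref{e:criterion}) there is an invertible matrix power series
$\Psi(x,\lambda) = \exp(y)\,\eta_-^{-1}$ with
$(\lambda^{-1}c_-)^\Psi = \lambda^{-1}c_- + h$, that is,
\[
\partial_x\Psi + \lambda^{-1}[c_-,\Psi] = \Psi h .
\]
Each component of $\Psi$ in an eigenspace of $\ad c_s$ satisfies this
equation separately. For a nonzero eigenvalue, $\ad c_-$ is invertible
on the eigenspace, so the component can have no lowest nonzero
coefficient. Thus $\Psi$ commutes with $c_s$. Solving the remaining
equation we find
\[
\Psi(x)\,\rme^{-xh} = F(x,\rme^x), \qquad
F(x,t) = \rme^{-xc_n/\lambda}\,\Psi_*\,\rme^{tc_n/\lambda},
\]
where $\Psi_*$ is a Laurent series independent of $x$.

The coefficients of the negative powers of $\lambda$ in $F$ are
polynomials in $x$ and $t$. They vanish on an arc of the curve
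$t = \rme^x$, hence identically. Then
$F(x,\rme^x)^{-1}F(x,\rme^x+1) = \rme^{c_n/\lambda}$ contains no negative
powers of $\lambda$, which is absurd. Thus, \emph{if $c_-$ is not
semisimple, no symmetry transform of (\ref{e:bad}) is a limit of dressed
solutions.} The reflection gives the same conclusion for $c_+$.

\section{Approximating by solitons} \label{s:5}

We now show that there are no other obstructions. We first approximate a
given solution by solutions $\gamma_\rho$, and then approximate these by
solutions (\ref{e:solution}).

\subsection{From formal series to densities} \label{s:5.1}

Let $\gamma$ be a solution such that $w^-$ vanishes on a line
$z^+ = \mathrm{const}$ and $w^+$ vanishes on a line
$z^- = \mathrm{const}$. The class of solutions $\gamma_\rho$ is invariant
under translations, since $\rho_{z_0+z} = (\rho_{z_0})_z$. So we may
assume that the two lines meet at the origin. Normalize $\varphi$ by
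$\varphi|_{z=0} = I$ and fix an integer $j \ge 0$. We shall approximate
$\gamma$ in $C^j(\Pi)$.

Put $c = c_-$, $J_- = [x_0,x_1]$ and
$u(x) = (\gamma^{-1}\partial_-\gamma)(x,0)$. Let $N = \dim\gothg$ and
$K = N+j+2$. By (\ref{e:criterion}), $u$ is formally trivial. Truncate
the corresponding series at degree $K$, and denote this polynomial again
by $y$. Then
\[
(\lambda^{-1}c + q)^{\exp y} = \lambda^{-1}c + u,
\]
where $q(x,\lambda)$ is now equivariant, entire in $\lambda$, and
$O(\lambda^K)$ with all its $x$-derivatives. We remove this error by
solving
\begin{equation}
\calD Y = \beta(\ad Y)\,q
\label{e:Y}
\end{equation}
for small nonzero $\lambda$ in all directions.

Take a smooth function $\vartheta \colon \bbR \to [0,1]$ equal to $0$ on
$(-\infty,-1]$ and to $1$ on $[1,\infty)$. For an eigenvalue $\alpha$ of
$\ad c$ put $\vartheta_\alpha = \vartheta(\re(\alpha/\lambda))$. Let
$f_\alpha$ be the component of a $\gothg$-valued function $f$ in the
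generalized eigenspace. The operator
\[
(S_\lambda f)(x) = \sum_\alpha
\Bigl(\vartheta_\alpha\int_{x_0}^x
+ (1-\vartheta_\alpha)\int_{x_1}^x\Bigr)
\rme^{-(x-x')\lambda^{-1}\ad c}f_\alpha(x')\,dx'
\]
is a right inverse of $\calD$ and is smooth in $\lambda \ne 0$. Wherever
one of the integrals is present, the factor
$\rme^{-(x-x')\alpha/\lambda}$ in it has modulus at most
$\rme^{x_1-x_0}$. The nilpotent part of $\ad c$ contributes
$O(|\lambda|^{1-N})$, and
$\dbar\vartheta_\alpha = O(|\lambda|^{-2})$. Hence, on continuous
functions with the supremum norm,
\[
\|S_\lambda\| + \|\dbar S_\lambda\| = O(|\lambda|^{-N-1}).
\]
Also $S_{\epsilon\lambda}A = AS_\lambda$, because $S_\lambda$ is defined
in terms of $\lambda^{-1}\ad c$ alone.

For small $\lambda$ the mapping $Y \mapsto S_\lambda(\beta(\ad Y)q)$ is
therefore a contraction of a fixed small ball. Its fixed point solves
(\ref{e:Y}). It is smooth by the implicit function theorem and
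equivariant by uniqueness. The function $\beta(\ad Y)q$ is holomorphic in
$Y$ and $\lambda$. So the fixed point equation and its
$\dbar$-derivative show that $Y$ and $\dbar Y$ are
$O(|\lambda|^{K-N-1})$. By (\ref{e:Y}), each differentiation in $x$ costs
at most a factor $|\lambda|^{-1}$. Thus
\begin{equation}
\|Y\|_{C^j(J_-)} + \|\dbar Y\|_{C^j(J_-)} = O(|\lambda|),
\qquad (\lambda^{-1}c)^{\rme^Y\rme^y} = \lambda^{-1}c + u .
\label{e:estimate}
\end{equation}

For small $\lambda \ne 0$ define
\[
g(\lambda) = \rme^{Y(0,\lambda)}\rme^{y(0,\lambda)}, \qquad
\Psi = \varphi_0^{-1}g\,\varphi .
\]
On the line $z^+ = 0$ the functions $\Psi$ and $\rme^Y\rme^y$ satisfy the
same linear equation with the same initial value, so they coincide.
Further, $T = \varphi(z^-,0)^{-1}\varphi(z^-,z^+)$ solves
$\partial_+T = T\omega_+$. It is therefore entire in $\lambda$ and equals
$I$ at $\lambda = 0$. Consequently, on all of $\Pi$,
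\begin{equation}
\Psi = \rme^{-\lambda z^+c_+}\,\rme^{Y(z^-,\lambda)}\,
\rme^{y(z^-,\lambda)}\,T(z,\lambda).
\label{e:Psi}
\end{equation}

Repeat this construction for the reflected solution, whose normalized
generating mapping is $\gamma(0)\varphi\gamma^{-1}$. We obtain $\wt g$
and $\wt\Psi$ for large $\lambda$. There we put
$g = \wt g\,\gamma(0)$, so that
$\Psi = \varphi_0^{-1}g\varphi = \wt\Psi\gamma$.

The two pieces of $g$, restricted to smaller neighbourhoods of $0$ and
$\infty$, extend to one smooth equivariant mapping
$g \colon \bbC^\times \to G$. Indeed, multiplying the exponents by radial
cut-off functions, we deform them to the constants $I$ and $\gamma(0)$.
We join these by a path in $G_0$ parametrized by $|\lambda|$. Now
$\Psi = \varphi_0^{-1}g\varphi$ is defined for all
$\lambda \in \bbC^\times$. For small $\delta > 0$ consider the density
\[
\rho = \dbar g\,g^{-1} \quad \text{for }
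2\delta < |\lambda| < (2\delta)^{-1}, \qquad
\rho = 0 \quad \text{elsewhere}.
\]
In this annulus $\dbar\Psi = \rho_z\Psi$.

Let $\sigma$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. Define $\Psi_\delta$ by replacing $Y$ in (\ref{e:Psi}) with
$\sigma(|\lambda|/\delta)Y$ for $|\lambda| \le 2\delta$, making the
reflected change near $\infty$, and keeping $\Psi$ in between. Then
$\Psi_\delta$ is smooth on the sphere, and it equals $I$ at $0$ and
$\gamma$ at $\infty$. The product $\psi = \Psi_\delta m$ solves
(\ref{e:dbar}) if
\[
m = I + \calC(vm), \qquad
v = \Psi_\delta^{-1}(\rho_z\Psi_\delta - \dbar\Psi_\delta).
\]

The function $v$ vanishes outside the two annuli
$\delta \le |\lambda|^{\pm1} \le 2\delta$, and on them it equals
$-\Psi_\delta^{-1}\dbar\Psi_\delta$. All factors in (\ref{e:Psi}) except
$\rme^Y$ are holomorphic at $0$. So (\ref{e:estimate}) shows that the
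$C^j(\Pi)$ norm of $v$ is $O(1)$ on the small annulus. On the large one
it is $O(\delta^2)$, because of the change $\lambda \to \lambda^{-1}$. By
(\ref{e:cauchy}), the operator $m \mapsto \calC(vm)$ and its
$z$-derivatives up to order $j$ have norm $O(\delta)$. The Neumann series
then shows that $\rho$ is regular on $\Pi$ for small $\delta$, and that
\[
\|\gamma_\rho - \gamma\|_{C^j(\Pi)}
= \|\gamma\,(m(\infty) - I)\|_{C^j(\Pi)} = O(\delta).
\]
As $j$ is arbitrary, \emph{$\gamma$ is a limit of solutions
$\gamma_\rho$.}

\subsection{From densities to poles} \label{s:5.2}

We first show that $\gamma_\rho$ is continuous under weak convergence.
Let $\rho$ be regular on $\Pi$, and let $\psi$ solve (\ref{e:dbar}). Let
$\rho^{(i)}$ be uniformly bounded densities, supported in one compact
subset of $\bbC^\times$, which converge to $\rho$ weak-$*$ in
$L^\infty$. The product $\psi m$ solves the problem for $\rho^{(i)}$ if
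\[
m = I + \calC(v^{(i)}m), \qquad
v^{(i)} = \psi^{-1}(\rho^{(i)}_z - \rho_z)\psi .
\]

Let $\mathcal B$ be the H\"older space of exponent $1/2$ on the sphere.
For a continuous scalar function $f$, the functions
$\calC(f(\rho^{(i)}-\rho))$ tend to zero pointwise. Their H\"older norms
of exponent $3/4$ are at most $\mathrm{const}\cdot\sup|f|$. Hence they
tend to zero in $\mathcal B$, uniformly for $f$ in any compact set of
continuous functions.

The entries of $v^{(i)}m$ are sums of entries of $\rho^{(i)}-\rho$
multiplied by such functions $f$. For $z \in \Pi$ and
$\|m\|_{\mathcal B} \le 1$ these $f$ stay in a compact set, by the
Arzel\`a--Ascoli theorem. The same holds with any $z$-derivative of
$v^{(i)}$ in place of $v^{(i)}$. So the operators
$m \mapsto \calC(v^{(i)}m)$ on $\mathcal B$ tend to zero in norm,
uniformly on $\Pi$ and with all $z$-derivatives. Therefore $\rho^{(i)}$
is regular on $\Pi$ for large $i$, and
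$\gamma_{\rho^{(i)}} \to \gamma_\rho$.

A density is determined by its restriction to the sector
$\Sigma = \{0 < \arg\lambda < 2\pi/M\}$, and this restriction is
arbitrary. Suppose that $\rho = \sum_{k=1}^Lf_kB_k$ on $\Sigma$, with
nilpotent $B_k \in \gothg$ and bounded $f_k$ of compact support in
$\bbC^\times$. Take a square grid of mesh $\ell$. In each square
$Q \subset \Sigma$ place disjoint discs $D_1,\ldots,D_L$ of radius
$\ell/(3L)$, and replace $\rho$ on $Q$ by
\[
\sum_{k=1}^L b_k\,1_{D_k}B_k, \qquad
b_k = \frac1{|D_k|}\int_Q f_k\,d^2\lambda .
\]
Put zero on the rest of $\Sigma$. These densities are uniformly bounded
and converge weak-$*$ to $\rho$ as $\ell \to 0$. They have the form
(\ref{e:discs}). Hence $\gamma_\rho$ is a limit of solutions
(\ref{e:solution}) in which every $E_i$ is a multiple of some $B_k$.

The eigenvectors needed for solitons do not span $\gothg$ in general, so
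one more step is required. Let $\calE$ be a set of nilpotent elements,
closed under scalar multiplication, which generates $\gothg$ as a Lie
algebra. Let $\Theta$ be the group generated by $\exp\calE$. The span of
the elements $\theta E\theta^{-1}$, $\theta \in \Theta$, $E \in \calE$,
contains $\calE$ and is invariant under $\ad\calE$. It is therefore all
of $\gothg$. We apply the preceding construction to a basis $B_k$ made of
such elements.

On each resulting disc $D_\nu \subset \Sigma$ the new density is
$\dbar g\,g^{-1}$, and the boundary value of $g$ is
\[
\theta\exp(s_\nu E)\,\theta^{-1}
= \exp(\phi_1F_1)\cdots\exp(\phi_lF_l), \qquad F_k \in \calE,
\]
where each $\phi_k$ is either $1$ or $s_\nu$. Choose smooth functions
$\sigma_k$ of $|\lambda-\nu|$, equal to $0$ near $\nu$ and to $1$ near
$\partial D_\nu$. Let them pass from $0$ to $1$ on disjoint intervals,
first $\sigma_l$, then $\sigma_{l-1}$, and so on. Where $\sigma_k$
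varies, the factors to the left of the $k$th one in
\[
\wt g = \exp(\sigma_1\phi_1F_1)\cdots\exp(\sigma_l\phi_lF_l)
\]
are equal to $I$, and those to the right are holomorphic. Therefore
\[
\dbar\wt g\,\wt g^{-1} = \sum_k \phi_k\,\dbar\sigma_k\,F_k .
\]
By (\ref{e:replace}) we may use this density instead without changing
the solution. Its values on $\Sigma$ lie in the span of finitely many
elements of $\calE$, and we discretize it once more. Thus \emph{every
$\gamma_\rho$ regular on $\Pi$ is a limit of solutions
(\ref{e:solution}) with all $E_i \in \calE$.}

\subsection{Completeness} \label{s:5.3}

Theorem~\ref{t:1} and section \ref{s:4.1} give the implications
(a)~$\Rightarrow$~(b)~$\Rightarrow$~(c) in the following statement, and
(c)~$\Rightarrow$~(d) is trivial. Sections \ref{s:5.1} and \ref{s:5.2}
give (d)~$\Rightarrow$~(a).

\begin{theorem} \label{t:2}
Let $G$, $a$ and the commuting elements $c_\pm$ be arbitrary. Let
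$\calE$ be any set of nilpotent elements which is closed under scalar
multiplication and generates $\gothg$. For a solution $\gamma$ on $\Pi$
the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\gamma$ is a limit of solutions (\ref{e:solution}),
regular on $\Pi$, with all $E_i \in \calE$;
\item[\rm(b)] $\gamma$ is a limit of dressed solutions;
\item[\rm(c)] $w^-(\gamma) = 0$ and $w^+(\gamma) = 0$ on $\Pi$;
\item[\rm(d)] $w^-(\gamma)$ vanishes on one line
$z^+ = \mathrm{const}$ of $\Pi$, and $w^+(\gamma)$ on one line
$z^- = \mathrm{const}$.
\end{itemize}
\end{theorem}

For semisimple $c_\pm$, take for $\calE$ the root vectors of a Cartan
subalgebra containing them. Then the solutions in (a) are
multi-solitons. Combining this with both parts of section \ref{s:4.2},
we reach the final result.

\begin{theorem} \label{t:3}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $c_-$ and $c_+$ are semisimple;
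\item[\rm(b)] every solution on $\Pi$ is taken by a symmetry
transformation to a limit of multi-solitons;
\item[\rm(c)] every solution on $\Pi$ is taken by a symmetry
transformation to a limit of dressed solutions.
\end{itemize}
\end{theorem}

If $c_\pm$ are semisimple and $\gamma$ is defined on $\bbR^2$, the
mappings $\eta_\pm$ of section \ref{s:4.2} are defined on $\bbR$.
Applying Theorem~\ref{t:2} to growing squares, we obtain one sequence of
multi-solitons which converges to $\eta_+^{-1}\gamma\eta_-$ on every
compact set, with all derivatives.

\section{Special cases} \label{s:6}

\subsection{Untwisted general linear systems}

In \cite{NirRaz08c} the field $\gamma$ is block diagonal with blocks of
sizes $n_1,\ldots,n_p$, $p \ge 2$, and $c_\pm$ are cyclic block matrices
with blocks $C_{\pm\alpha}$. The normal form used there for the soliton
solutions has real $c_- = \tp c_+$. Since they commute, these matrices
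are normal and hence semisimple. So completeness holds for all these
systems. It fails, for example, when $p = n_1 = n_2 = 2$ and all
$C_{\pm\alpha}$ equal the unipotent Jordan block.

Let now $n_1 = \dots = n_p$ and $C_{\pm\alpha} = I$, so that
$c_- = c_+^{-1}$. We show that the multi-solitons of \cite{NirRaz08c}
themselves suffice. In the notation of that paper, with the indices
running over all $rp$ poles, they are given by
\begin{equation}
\gamma = I + \sum_j u_j\,\tp w_j, \qquad
\tp y_i + \sum_j \frac{\nu_i}{\nu_i-\mu_j}\,(\tp y_iu_j)\,\tp w_j = 0 .
\label{e:NR}
\end{equation}
Here $u_i = \varphi_0(z,\mu_i)^{-1}u_i^0$ and
$\tp y_i = \tp y_i^0\varphi_0(z,\nu_i)$. The vector $u_i^0$ is an
eigenvector of $c_+$, and $\tp y_i^0$ is a sum of two left eigenvectors
with different eigenvalues.

Let $\calE$ consist of the matrices $u\,\tp y$, where $u$ and $\tp y$ are
right and left eigenvectors of $c_+$ with different eigenvalues,
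together with zero. They have square zero, satisfy (\ref{e:eigen}) and
generate $\mathfrak{sl}_n(\bbC)$. Take a multi-soliton regular on $\Pi$
with $E_i = u_i^0\,\tp y_i'$. Choose a left eigenvector $\tp y_i''$ with
$\tp y_i''u_i^0 = 1$, and put
\[
y_i^0 = y_i' + \varepsilon y_i'', \qquad
\nu_i = \mu_i/(1+\varepsilon).
\]

As $\varepsilon \to 0$, the coefficient of $\tp w_i$ in the $i$th
equation (\ref{e:NR}) tends to $-1$. The other coefficients tend to their
values at $\varepsilon = 0$. For $P_i = u_i\,\tp w_i$ the limiting system
is exactly (\ref{e:simple}), which is uniquely solvable on $\Pi$. So our
multi-soliton is a limit of solutions (\ref{e:NR}). By Theorem~\ref{t:2}
and section \ref{s:4.2}, \emph{for equal blocks every solution is, after
a symmetry transformation, a limit of the multi-solitons of
\cite{NirRaz08c}.}

\subsection{Unitary reductions}

Suppose that $M \le 2$, that $\tau(g) = (g^\dagger)^{-1}$ preserves $G$
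and commutes with $a$, and that $c_\pm^\dagger = -c_\pm$. Then $c_\pm$
are semisimple, and the unitary elements of $G_0$ form a connected group
$U_0$. Call a multi-soliton \emph{unitary} if its set of pairs
$(\nu,E_\nu)$ is invariant under $(\nu,E) \to (\bar\nu,-E^\dagger)$.

Put $F^*(\lambda) = F(\bar\lambda)^\dagger$, so that
$\varphi_0^* = \varphi_0^{-1}$. For unitary data, let a rational $\psi$
satisfy (\ref{e:local}), and denote the holomorphic product there by
$H_\nu$. Then $\psi^*\psi = H_{\bar\nu}^*H_\nu$ near $\nu$. Hence
$\psi^*\psi$ has no poles and is constant. For the homogeneous problem
this constant is zero, so $\psi$ vanishes on the real axis and therefore
everywhere. Thus $\det R \ne 0$ on the whole plane. For $\psi(0) = I$ the
constant is $I$, so $\gamma$ takes values in $U_0$.

Now let $\gamma$ be any $U_0$-valued solution. In section \ref{s:4.2} the
functions $w^\pm$ are anti-Hermitian, so $\eta_\pm$ are unitary. Section
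\ref{s:4.1} can be carried out in the graded real Lie algebra of
anti-Hermitian elements of $\gothg$. This gives anti-Hermitian $y_k$. The
mapping $X \to -X^\dagger$ intertwines $S_\lambda$ and
$S_{\bar\lambda}$, so $Y^* = -Y$. Choosing the path in section
\ref{s:5.1} inside $U_0$, we get $g^* = g^{-1}$ and $\rho^* = -\rho$.

In section \ref{s:5.2} we now work in the sector
$0 < \arg\lambda < \pi/M$ and extend all densities by both symmetries.
If $E$ is a nilpotent common eigenvector of $\ad c_\pm$, then so are $AE$
and $-E^\dagger$. Hence the approximating solutions are unitary
multi-solitons. Thus, \emph{every $U_0$-valued solution is, after a
unitary symmetry transformation, a limit of unitary multi-solitons, each
regular on all of $\bbR^2$.}

For example, in terms of the Pauli matrices, take
$G = \mathrm{SL}_2(\bbC)$, $a(g) = \sigma_3g\sigma_3$,
$c_\pm = \rmi\sigma_1/2$ and $\gamma = \exp(\rmi\phi\sigma_3/2)$. Then
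(\ref{e:toda}) becomes $\partial_+\partial_-\phi = -\sin\phi$. Here
$\gothw_0 = 0$, so no symmetry transformation is needed. The poles come
in quadruples $\pm\mu$, $\pm\bar\mu$, which describe breathers. So every
smooth real solution of the sine-Gordon equation on $\bbR^2$ is a limit
of multi-breathers, uniformly with all derivatives on compact sets.

\section{Conclusion}

We have constructed multi-solitons for loop Toda equations with any
complex semisimple group and any twist, and have determined the closure
of the set of all rational dressing solutions. Up to symmetry
transformations, the solitons approximate every solution precisely when
$c_\pm$ are semisimple. Otherwise finitely many differential equations
separate the limits of dressed solutions from the rest. In that case the
approximating solutions of Theorem~\ref{t:2} may involve polynomials in
$z^\pm$ as well as exponentials.

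Our proof does not bound the number of solitons needed for a given
accuracy, and it would be interesting to find such a bound. We also do
not know whether, without a unitary reduction, the approximating solitons
can be chosen regular on the whole plane.

\begin{thebibliography}{99}
\small

\bibitem{LezSav92}
A. N. Leznov and M. V. Saveliev, \emph{Group-theoretical Methods for
Integration of Nonlinear Dynamical Systems}, Birkh\"auser, Basel, 1992.

\bibitem{MikOlsPer81}
A. V. Mikhailov, M. A. Olshanetsky and A. M. Perelomov,
\emph{Two-dimensional generalized Toda lattice}, Commun. Math. Phys.
{\bf 79} (1981) 473--488.

\bibitem{NirRaz08c}
Kh. S. Nirov and A. V. Razumov, \emph{Solving non-abelian loop Toda
equations}, arXiv:0809.3944.

\bibitem{ZakSha79}
V. E. Zakharov and A. B. Shabat, \emph{Integration of nonlinear equations
of mathematical physics by the method of inverse scattering. II}, Funct.
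Anal. Appl. {\bf 13} (1979) 166--174.

\bibitem{Mik81}
A. V. Mikhailov, \emph{The reduction problem and the inverse scattering
method}, Physica D {\bf 3} (1981) 73--117.

\bibitem{Hol92}
T. Hollowood, \emph{Solitons in affine Toda field theories}, Nucl. Phys.
B {\bf 384} (1992) 523--540.

\bibitem{OliTurUnd93}
D. I. Olive, N. Turok and J. W. R. Underwood, \emph{Affine Toda solitons
and vertex operators}, Nucl. Phys. B {\bf 409} (1993) 509--546.

\bibitem{FerMirGui97}
L. A. Ferreira, J. L. Miramontes and J. S\'anchez Guill\'en,
\emph{Tau-functions and dressing transformations for zero-curvature
affine integrable equations}, J. Math. Phys. {\bf 38} (1997) 882--901.

\bibitem{EtiGelRet97}
P. Etingof, I. Gelfand and V. Retakh, \emph{Factorization of differential
operators, quasideterminants, and nonabelian Toda field equations}, Math.
Res. Lett. {\bf 4} (1997) 413--425.

\bibitem{HolMir10}
T. J. Hollowood and J. L. Miramontes, \emph{Classical and quantum
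solitons in the symmetric space sine-Gordon theories}, arXiv:1012.0716.

\bibitem{NirRaz08d}
Kh. S. Nirov and A. V. Razumov, \emph{More non-Abelian loop Toda
solitons}, arXiv:0810.1025.

\bibitem{NirRaz08b}
Kh. S. Nirov and A. V. Razumov, \emph{The rational dressing for abelian
twisted loop Toda systems}, arXiv:0806.2597.

\bibitem{Mar91}
V. A. Marchenko, \emph{The Cauchy problem for the KdV equation with
non-decreasing initial data}, in: What is Integrability?, Springer,
Berlin, 1991, 273--318.

\bibitem{BurPed95}
F. E. Burstall and F. Pedit, \emph{Dressing orbits of harmonic maps},
Duke Math. J. {\bf 80} (1995) 353--382.

\bibitem{QuaSte26}
M. Quaschner and W. Steneker, \emph{Jet-density of finite-gap solutions
for classes of BKM systems}, arXiv:2604.16233.

\bibitem{ZakMan85}
V. E. Zakharov and S. V. Manakov, \emph{Construction of
higher-dimensional nonlinear integrable systems and of their solutions},
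Funct. Anal. Appl. {\bf 19} (1985) 89--101.

\bibitem{Goe13}
O. Goertsches, \emph{Generating rational loop groups with noncompact
reality conditions}, Math. Scand. {\bf 113} (2013) 187--205.

\bibitem{DriSok85}
V. G. Drinfeld and V. V. Sokolov, \emph{Lie algebras and equations of
Korteweg--de Vries type}, J. Soviet Math. {\bf 30} (1985) 1975--2036.

\bibitem{BeaCoi84}
R. Beals and R. R. Coifman, \emph{Scattering and inverse scattering for
first order systems}, Comm. Pure Appl. Math. {\bf 37} (1984) 39--90.

\bibitem{BerGraOrs21}
M. Bertola, T. Grava and G. Orsatti, \emph{Soliton shielding of the
focusing nonlinear Schr\"odinger equation}, arXiv:2112.05985.

\bibitem{BerGraOrs24}
M. Bertola, T. Grava and G. Orsatti, \emph{$\dbar$-problem for focusing
nonlinear Schr\"odinger equation and soliton shielding},
arXiv:2409.14825.

\bibitem{Vek62}
I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press,
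Oxford, 1962.

\bibitem{Ste68}
R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer.
Math. Soc. {\bf 80} (1968).

\bibitem{FerGalHolMir97}
C. R. Fern\'andez-Pousa, M. V. Gallas, T. J. Hollowood and
J. L. Miramontes, \emph{The symmetric space and homogeneous sine-Gordon
theories}, Nucl. Phys. B {\bf 484} (1997) 609--630.

\end{thebibliography}

\end{document}
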